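\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Regular points and Borel subalgebras]{Regular points in affine
Springer fibers and galleries of Borel subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Write $\mathcal O=\mathbf C[[\epsilon]]$ and $F=\mathbf C((\epsilon))$, and
fix a connected reductive complex group $G$, with Lie algebra $\mathfrak g$
and maximal torus $A$. A regular semisimple $u\in\mathfrak g(F)$ defines the
affine Springer fiber
\[
X^u=\{gG(\mathcal O):\Ad(g^{-1})u\in\mathfrak g(\mathcal O)\}
\subset X=G(F)/G(\mathcal O).
\]
A point $x=gG(\mathcal O)$ of $X^u$ is called \emph{regular} when the
reduction of $\Ad(g^{-1})u$ modulo $\epsilon$ is a regular element of
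$\mathfrak g(\mathbf C)$, that is, lies in only finitely many Borel
subalgebras.

If $X^u$ is non-empty, then regular points exist \cite{KL}, form one orbit
under the centralizer of $u$ \cite{Bez}, and are dense \cite{Ngo}. Goresky,
Kottwitz and MacPherson \cite{GKM} characterized them in terms of the
retractions of $X$ onto the affine Grassmannians of Levi subgroups. The
purpose of this note is to give a simpler proof of their theorem, for all
$u$ and all Levi subgroups whose Lie algebra contains $u$. None of the
results just mentioned is used.

Their proof rests on a calculation in $SL(2)$ taken from Langlands
\cite{Lan}, on Arthur's summation along galleries \cite{Art}, and on base
change to the split case. We keep these three ingredients. The bulk of their
argument lies in two further steps, both concerning the sufficiency of the
criterion. For the Levi subgroup $A$ they choose a Borel subgroup adapted to
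the centralizer of the reduction of $u$, take a Jordan decomposition, and
test the nilpotent part on simple root spaces \cite[\S3.4]{GKM}. They then
reduce an arbitrary Levi subgroup to $A$ by a sequence of gallery sums and
two positivity arguments \cite[\S3.5]{GKM}. Chen \cite[\S2.2]{Che} gives a
shorter account for the Levi subgroup $A$ when $u\equiv0$ modulo $\epsilon$.
In that case every Borel subgroup is adapted, and he obtains the inequality
in the theorem from the density of regular points.

We replace the first of these steps by a different argument, which also
shortens the second. Suppose that $u$ lies in the Lie algebra of $A$; the
general statement is Theorem~\ref{main} below. The Iwasawa decomposition
attaches to $x$ a cocharacter $r_B(x)$ for each Borel subgroup $B\supset A$.
When $B,B'$ are adjacent, $r_B(x)-r_{B'}(x)=n(x,B,B')\alpha^\vee$, where
$\alpha$ is the root separating them. The theorem says that the \emph{defect}
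\[
d(B,B')=\val\alpha(u)-n(x,B,B')
\]
is non-negative, and that $x$ is regular exactly when all defects vanish.

Put $v=\Ad(g^{-1})u$. Finitely many Borel subalgebras contain $v$, and their
reductions contain the reduction $v(0)$. We shall see that when all defects
vanish, this finite set is closed under adjacency among the Borel subalgebras
containing $v(0)$. Any two of the latter are joined by a gallery whose members
contain $v(0)$. So the finite set contains them all, and $x$ is regular. No
adapted Borel subgroup, Jordan decomposition or property of principal
nilpotent elements enters. Levi subgroups are then handled all at once by
subtracting $r_B(x)$ from a weighted half-sum of coroots, which turns
regularity into the constancy of one family of points.

The fact about galleries is not new. It is the classical reason why Springer
fibers are connected, usually attributed to Tits (see \cite[\S3.9]{Ste}).
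What seems to be new is its use here. The positivity argument that closes
\ref{split} is of a familiar kind for Arthur's orthogonal sets; compare
\cite[\S3.5]{GKM} and the lemma in \cite{KV} on orthogonal sets coming from a
Levi subgroup.

\section{Statements}

This section fixes the definitions, which are those of \cite[\S2]{GKM}.

\subsection{Notation}
Gothic letters denote Lie algebras, and $R_H$ is the set of roots of $A$ in
$\mathfrak h$. The reduction modulo $\epsilon$ of an $\mathcal O$-point $z$
is written $z(0)$. A bar denotes the opposite parabolic subgroup, or its
unipotent radical. The valuation $\val_{E}$ on a finite extension $E$ of $F$
has value group $\mathbf Z$, and $\val=\val_F$.

For a Levi subgroup $M\supset A$, put $X_M=M(F)/M(\mathcal O)$ and let
$\Lambda_M$ be $X_*(A)$ modulo the coroots of $M$. The canonical homomorphism
$\nu_M:M(F)\to\Lambda_M$ sends $\mu(\epsilon)$ to the class of $\mu$, and
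kills $M(\mathcal O)$ and all unipotent elements. We also regard it as a map
on $X_M$.

\subsection{Parabolic subgroups and galleries}\label{galleries}
Let $\mathcal P(M)$ consist of the parabolic subgroups $P=MN$ with Levi
component $M$. Distinct members $P=MN$ and $P'=MN'$ are \emph{adjacent} when
they lie in a common parabolic subgroup whose semisimple rank exceeds that of
$M$ by one. In that case the coroots $\alpha^\vee$ with
$\alpha\in R_{N\cap\bar N'}$ have images $m_\alpha\beta_{P,P'}$ in
$\Lambda_M$. Here $\beta_{P,P'}$ is the smallest of these images and has
infinite order, and the $m_\alpha$ are positive integers.

The members of $\mathcal P(M)$ correspond to the chambers of a real hyperplane
arrangement, so any two are joined by a \emph{gallery}, that is, a chain in
which consecutive members are adjacent. A minimal gallery $B_0,\dots,B_l$ in
$\mathcal P(A)$ crosses once each wall separating its ends, and crosses no
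other wall. Thus the roots that are positive for $B_{i-1}$ and negative for
$B_i$ ($1\le i\le l$) run once through $R_{B_0}\setminus R_{B_l}$, and every
$\mathfrak b_i$ contains $\mathfrak b_0\cap\mathfrak b_l$. The same holds with
any other maximal torus in place of $A$.

\subsection{Retractions and the integers $n(x,P,P')$}\label{retractions}
Given $x\in X$ and $P=MN$, use the Iwasawa decomposition to write
$x=nmG(\mathcal O)$ with $n\in N(F)$ and $m\in M(F)$. The point
$x_P=mM(\mathcal O)$ of $X_M$ is well defined. For $B\in\mathcal P(A)$ put
$r_B(x)=\nu_A(x_B)\in X_*(A)$. If $B\subset P$, then $r_B(x)$ has image
$\nu_M(x_P)$ in $\Lambda_M$, since $\nu_M$ kills unipotent elements. Following
Arthur \cite{Art}, one defines an integer $n(x,P,P')\ge0$ for adjacent $P,P'$
by
\[
\nu_M(x_P)-\nu_M(x_{P'})=n(x,P,P')\,\beta_{P,P'}.
\]

\subsection{Regular points}\label{regular}
Two classically equivalent definitions of a regular element of
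$\mathfrak g(\mathbf C)$ are given in \cite[\S2.7]{GKM}. One asks that the
nilpotent part be principal in the centralizer of the semisimple part. The
other, which we use throughout, asks that only finitely many Borel subalgebras
contain the element. Regular points of $X^u$, and of $X_M^u$ when
$u\in\mathfrak m(F)$, are defined as in the introduction.

Let $u\in\mathfrak m(F)$ and $x=gG(\mathcal O)\in X^u$. Write $g=nmk$ with
$n\in N(F)$, $m\in M(F)$ and $k\in G(\mathcal O)$. Then
\begin{equation}\label{component}
\Ad(k)\Ad(g^{-1})u\in
\bigl(\Ad(m^{-1})u+\mathfrak n(F)\bigr)\cap\mathfrak g(\mathcal O).
\end{equation}
In particular $x_P\in X_M^u$.

\subsection{The main result}
Let $u\in\mathfrak m(F)$ be regular semisimple in $\mathfrak g(F)$. Its
centralizer $T$ is a maximal torus of $M$ over $F$. Let $P=MN$ and $P'=MN'$ be
adjacent. Conjugating $T$ to $A$ in $M(\overline F)$ transports the integers
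$m_\alpha$ to the roots of $T$ in $N\cap\bar N'$. Since the Weyl group of $M$
acts trivially on $\Lambda_M$, the result does not depend on the conjugating
element and is constant on Galois orbits. With $F_\alpha$ the field of
definition of $\alpha$, put
\[
n(u,P,P')=\sum_\alpha m_\alpha\val_{F_\alpha}\alpha(u),
\]
where $\alpha$ runs through one root from each Galois orbit of roots of $T$ in
$N\cap\bar N'$.

\begin{theorem}[Goresky--Kottwitz--MacPherson]\label{main}
Let $x\in X^u$.
\begin{itemize}
\item[(a)] One has $n(x,P,P')\le n(u,P,P')$ whenever $P,P'\in\mathcal P(M)$
are adjacent.
\item[(b)] For $x$ to be regular it is necessary and sufficient that
\begin{itemize}
\item[(i)] each $x_P$, $P\in\mathcal P(M)$, be a regular point of $X_M^u$, and
\item[(ii)] each inequality in \textup{(a)} be an equality.
\end{itemize}
\end{itemize}
\end{theorem}

\section{Proofs}

Until \ref{general} we assume that $T=A$. Fix $x=gG(\mathcal O)\in X^u$ and
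put $v=\Ad(g^{-1})u\in\mathfrak g(\mathcal O)$.

\subsection{Reduction of parabolic subalgebras}\label{reduction}
For a parabolic subgroup $Q\supset A$, write $g=qk$ with $q\in Q(F)$ and
$k\in G(\mathcal O)$, and put
\[
\mathfrak q_g=\Ad(k(0)^{-1})\,\mathfrak q(\mathbf C).
\]
This is well defined because $k$ is unique up to left multiplication by
$Q(\mathcal O)$, and it contains $v(0)$ by \eqref{component}. A decomposition
of $g$ for $B\in\mathcal P(A)$ serves for every $Q\supset B$. Hence
$Q\mapsto\mathfrak q_g$ preserves inclusions, and every parabolic subalgebra
containing $\mathfrak b_g$ is $\mathfrak q_g$ for some $Q\supset B$.

The Borel subalgebras of $\mathfrak p$ are the inverse images of those of
$\mathfrak m$. So \eqref{component} also shows that
\begin{equation}\label{levi}
x_P\text{ is regular}\iff
\text{only finitely many Borel subalgebras of $\mathfrak p_g$ contain $v(0)$}.
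\end{equation}

\subsection{A calculation in $SL(2)$}
Let $B,B'\in\mathcal P(A)$ be adjacent, let $\alpha$ be the root in
$R_B\setminus R_{B'}$, and let $Q$ be the parabolic subgroup generated by $B$
and $B'$. The Borel subalgebras of $\mathfrak q_g$ form a projective line. Put
$d(B,B')=\val\alpha(u)-n(x,B,B')$.

\begin{lemma}\label{line}
We have $d(B,B')\ge0$. If $d(B,B')>0$, every Borel subalgebra of
$\mathfrak q_g$ contains $v(0)$. If $d(B,B')=0$, none does except
$\mathfrak b_g$ and $\mathfrak b'_g$ (which may coincide).
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of $Q$, and let $\varphi:SL(2)\to Q$ be a
root homomorphism for $\alpha$. Replacing $g$ by $tgk$, with $t\in A(F)$ and
$k\in G(\mathcal O)$, translates $r_B(x)$ and $r_{B'}(x)$ by the same amount
and conjugates $v(0),\mathfrak b_g,\mathfrak b'_g,\mathfrak q_g$ by
$k(0)^{-1}$. We may therefore assume that
\[
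g=h\,\varphi\begin{bmatrix}1&c\\0&1\end{bmatrix},\qquad
h\in U(F),\quad c=0\ \text{ or }\ c\in F\setminus\mathcal O.
\]
Then $r_B(x)=0$, $\mathfrak b_g=\mathfrak b$ and $\mathfrak q_g=\mathfrak q$.
Use $\varphi$ to identify the quotient of $\mathfrak q$ by its solvable radical
with $\mathfrak{sl}(2)$. The group $U$ acts trivially on this quotient, so the
image of $v$ in it is
\[
z=\alpha(u)\begin{bmatrix}1/2&c\\0&-1/2\end{bmatrix}
\in\mathfrak{sl}(2,\mathcal O).
\]
The Borel subalgebras of $\mathfrak q$ containing $v(0)$ correspond to the
eigenlines of $z(0)$.

If $c=0$, then $r_{B'}(x)=0$ and $\mathfrak b'_g=\mathfrak b'$. If
$c\notin\mathcal O$, the factorization
\[
\begin{bmatrix}1&c\\0&1\end{bmatrix}=
\begin{bmatrix}c&0\\1&c^{-1}\end{bmatrix}
\begin{bmatrix}c^{-1}&1\\-1&0\end{bmatrix}
\]
gives $r_{B'}(x)=\val(c)\alpha^\vee$, so that $d(B,B')=\val(c\,\alpha(u))$. In
both cases $d(B,B')$ is the least valuation of an entry of $z$. It is
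therefore non-negative, and positive exactly when $z(0)=0$. A non-zero $z(0)$
is diagonal in the first case and strictly upper triangular in the second. Its
eigenlines then correspond to $\mathfrak b,\mathfrak b'$ in the first case, and
to $\mathfrak b$ alone in the second.
\end{proof}

\subsection{The Borel subalgebras containing $v(0)$}

\begin{lemma}\label{criterion}
The point $x$ is regular if and only if $d(B,B')=0$ for all adjacent
$B,B'\in\mathcal P(A)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{line}, a positive defect gives infinitely many Borel subalgebras
containing $v(0)$. Suppose that all defects vanish. We show that any Borel
subalgebra $\mathfrak c$ containing $v(0)$ belongs to the finite set
$S=\{\mathfrak b_g:B\in\mathcal P(A)\}$.

Pick $\mathfrak c_0\in S$. It shares a Cartan subalgebra with $\mathfrak c$.
Let $\mathfrak c_0,\dots,\mathfrak c_l=\mathfrak c$ be a minimal gallery of
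Borel subalgebras containing that Cartan subalgebra. By \ref{galleries}, each
$\mathfrak c_i$ contains $\mathfrak c_0\cap\mathfrak c$, and hence $v(0)$.

Suppose that $\mathfrak c_{i-1}=\mathfrak b_g$ for some $B$. Then
$\mathfrak c_{i-1}+\mathfrak c_i$ is a parabolic subalgebra of semisimple rank
one containing $\mathfrak b_g$. By \ref{reduction} it equals $\mathfrak q_g$,
with $Q$ generated by $B$ and an adjacent $B'$. Lemma~\ref{line} now gives
$\mathfrak c_i\in\{\mathfrak b_g,\mathfrak b'_g\}\subset S$. By induction
$\mathfrak c\in S$.
\end{proof}

\subsection{Proof of the theorem when $T=A$}\label{split}
For $B\in\mathcal P(A)$ put
\[
y_B=\frac12\sum_{\alpha\in R_B}\val\alpha(u)\cdot\alpha^\vee-r_B(x)
\ \in\ X_*(A)\otimes\mathbf Q.
\]
For any $B,B'\in\mathcal P(A)$ we then have
\begin{equation}\label{difference}
y_B-y_{B'}=\sum_{\alpha\in R_B\setminus R_{B'}}\val\alpha(u)\cdot\alpha^\vee
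-\bigl(r_B(x)-r_{B'}(x)\bigr).
\end{equation}
For an adjacent pair this is $d(B,B')\alpha^\vee$. So Lemma~\ref{criterion}
says that \emph{$x$ is regular if and only if $y_B$ is independent of $B$}.
For an arbitrary pair, summing along a minimal gallery and using
Lemma~\ref{line} gives integers $d_\alpha\ge0$ such that
\begin{equation}\label{positive}
y_B-y_{B'}=\sum_{\alpha\in R_B\setminus R_{B'}}d_\alpha\,\alpha^\vee.
\end{equation}

Choose a Borel subgroup $B_M\supset A$ of $M$. For adjacent $P=MN$ and
$P'=MN'$ take $B=B_MN$ and $B'=B_MN'$, so that
$R_B\setminus R_{B'}=R_{N\cap\bar N'}$. Projecting \eqref{difference} and
\eqref{positive} to $\Lambda_M\otimes\mathbf Q$ and comparing coefficients of
$\beta_{P,P'}$, we get
\[
n(u,P,P')-n(x,P,P')=\sum_{\alpha\in R_{N\cap\bar N'}}m_\alpha d_\alpha.
\]
This proves (a), and shows that equality holds in (a) if and only if
$y_{B_MN}=y_{B_MN'}$. Hence a regular point satisfies (ii). It satisfies (i)
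by \eqref{levi}.

Conversely, assume (i) and (ii). Fix $P=MN$ and put $B=B_MN$. Applying (ii)
along a gallery from $P$ to $\bar P$ gives $y_B=y_{B_M\bar N}$. Next join
$B_M\bar N$ to $\bar B$ by a gallery of Borel subgroups of $\bar P$. By (i) and
\eqref{levi}, only finitely many Borel subalgebras of $\bar{\mathfrak p}_g$
contain $v(0)$, so by Lemma~\ref{line} all defects along this gallery vanish.
Thus $y_B=y_{\bar B}$.

Now let $B'\in\mathcal P(A)$ be arbitrary. By \eqref{positive}, the vector
$y_B-y_{B'}=y_{\bar B}-y_{B'}$ is a non-negative combination of $B$-positive
coroots, and also a non-negative combination of $B$-negative coroots. It is
therefore zero, and $x$ is regular.

\subsection{Proof of the theorem in general}\label{general}
We reduce to the case $T=A$ as in \cite[\S3.6]{GKM}. Choose $e$ such that
$F'=\mathbf C((\epsilon^{1/e}))$ splits $T$, and replace $F$ by $F'$. The
reductions that define regularity of $x$ and of the $x_P$ do not change. Each
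$r_B(x)$ is multiplied by $e$, and hence so is $n(x,P,P')$. The Galois orbit of
a root $\alpha$ has $[F_\alpha:F]$ elements. Over $F'$ each of them contributes
$m_\alpha[F':F_\alpha]\val_{F_\alpha}\alpha(u)$ to $n(u,P,P')$, so this integer
is multiplied by $e$ as well. We may therefore assume that $T$ is split.

Then $mTm^{-1}=A$ for some $m\in M(F)$. Replace $(u,x)$ by $(\Ad(m)u,mx)$.
Since $(mx)_P=mx_P$, all the $\nu_M(x_P)$ are translated by the same element
$\nu_M(m)$. So the integers $n(x,P,P')$ are unchanged, as are the integers
$n(u,P,P')$ and the regularity of $x$ and of the $x_P$. We are now in the case
treated in \ref{split}. \qed

\end{document}
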